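\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem*{thm0}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{def0}{Definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Aside}
\newtheorem*{eg0}{Example}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Biv}{\mathrm{Biv}}
\newcommand{\Cor}{\mathrm{Corr}}
\newcommand{\Res}{\mathrm{Res}}
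\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{Transverse base change and the universal property of\\ derived correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The universal property of an $(\infty,2)$-category of correspondences is usually stated for a category with fibre products. Smooth varieties and manifolds do not have them, and many sheaf theories on these categories satisfy base change only for transverse squares. I determine the universal target of such theories. It is the $(\infty,2)$-category whose objects are smooth and whose morphisms are correspondences with quasi-smooth \emph{derived} apex.

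For smooth quasi-projective schemes over any ring, with pushforward along projective morphisms, the universal property holds among theories with Zariski descent. For manifolds and for smooth affine schemes it holds with no descent hypothesis. Thus transverse base change already forces derived intersections to act on a theory, in a unique coherent way. Applied to finite sets, the same argument shows that graph cobordisms form the free symmetric monoidal $(\infty,2)$-category on a rigid commutative algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sm$ be the category of smooth quasi-projective schemes over a commutative ring $k$, and let $K$ be an $(\infty,2)$-category.

\begin{def0}
A functor $F:\Sm^\op\to K$, $f\mapsto f^*$, is \emph{transversally bivariant} if:
\begin{enumerate}[label=(\arabic*)]
\item for every projective morphism $f$, the map $f^*$ has a right adjoint $f_*$;
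\item for every transverse fibre square
\[\xymatrix{X'\ar[r]^{g'}\ar[d]_{f'} & X\ar[d]^f\\ Y'\ar[r]^g & Y}\]
with $f$ projective, the base change map $g^*f_*\to f'_*g'^*$ is invertible.
\end{enumerate}
\end{def0}

Perfect complexes are the basic example. Transversality cannot be dropped for them: base change fails for the intersection of a point of the line with itself. The definition mentions only classical smooth schemes, and both of its clauses are properties of $F$. This paper determines the coherent structure that follows from them.

\paragraph{Correspondences and transversality}

Suppose that the maps along which we push forward can be pulled back along \emph{every} morphism, and that base change always holds. Then a bivariant functor is the same thing as a 2-functor on a 2-category of correspondences. This theorem was formulated by Gaitsgory and Rozenblyum \cite{GR}, and proofs were given by Macpherson \cite{Mac} and Stefanich \cite{Ste}.

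The theorem does not apply to projective morphisms of smooth varieties, whose fibre products are usually singular. For this reason the opening example of \cite{Mac} is confined to projective \emph{submersions}, which excludes even the diagonal. The intersections of interest in enumerative geometry, also among the motivations of \emph{op.~cit.}, are far from transverse. The usual remedy is to construct each theory afresh on derived schemes and to prove a derived base change theorem for it.

One may ask instead what the universal recipient of a transversally bivariant functor is. It is presented by generators and relations taken from classical geometry. Nothing in that presentation says that $g^*f_*$ should depend only on some intersection of $f$ with $g$, or that all maps between such intersections should act. We will see that both are true.

\paragraph{Derived correspondences}

Recall that a morphism of derived schemes is \emph{quasi-smooth} if it is locally the inclusion of a derived zero locus of finitely many functions, followed by a smooth morphism. Call $Z\to Y$ projective if it factors through a closed immersion into some $\mathbb P^n\times Y$.

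\begin{def0}
The $(\infty,2)$-category $\Cor_\Sm$ of \emph{derived correspondences} has the following cells.
\begin{enumerate}[label=(\arabic*),start=0]
\item Its objects are those of $\Sm$.
\item A morphism from $X$ to $Y$ is a span $X\leftarrow Z\to Y$ of derived schemes with $Z\to Y$ projective and quasi-smooth. Spans compose by derived fibre product.
\item A 2-cell from $Z$ to $Z'$ is an arbitrary morphism $Z'\to Z$ over $X\times Y$.
\end{enumerate}
\end{def0}

\begin{thm0}[\ref{UNIV}, \ref{EX_SCH}]
For every $(\infty,2)$-category $K$, restriction along $\Sm^\op\to\Cor_\Sm$ is an equivalence of $(\infty,2)$-categories
\[
\left\{\begin{array}{c}\text{2-functors }\Cor_\Sm\to K\\ \text{with Zariski descent on }\Sm\end{array}\right\}
\ \cong\
\left\{\begin{array}{c}\text{transversally bivariant}\\ \text{Zariski sheaves }\Sm^\op\to K\end{array}\right\}.
\]
\end{thm0}

So every such theory is acted on by all derived correspondences, and the space of such actions is contractible. No limits or colimits are required of $K$. No stability, tensor product, localisation sequence or homotopy invariance is required of $F$. There are versions for other classes of pushforwards and for Artin stacks, and there is a symmetric monoidal version (Theorem \ref{MON}).

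\begin{eg0}[Loop spaces]
Let $X$ be smooth and projective and let $\Gamma$ be a finite graph. Pushing and pulling along diagonals and projections of $X$, in the pattern prescribed by $\Gamma$, gives an endomorphism of $F(\mathrm{Spec}\,k)$. It is the action of the derived mapping scheme $X^\Gamma$, so it is functorial in the homotopy type of $\Gamma$. For perfect complexes and $\Gamma=S^1$, this is the circle action on Hochschild chains. The theorem provides it for every $F$.
\end{eg0}

In affine situations, descent is not needed. The result is then a presentation of the 2-category of derived correspondences.

\begin{thm0}[\ref{FREE}, \ref{EX_AFF}, \ref{EX_MFD}]
Start with the category of smooth manifolds, or of smooth affine $k$-schemes. Freely adjoin a right adjoint to every pullback map, and impose base change for transverse squares. The resulting $(\infty,2)$-category has the same objects. Its mapping categories are the categories of spans whose apex is a derived zero locus in a manifold, respectively a quasi-smooth affine derived scheme.
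\end{thm0}

This can be read as a definition of quasi-smooth derived geometry that uses no simplicial rings: a derived correspondence \emph{is} a natural operation on transversally bivariant functors.

The argument is axiomatic, and it also applies outside geometry. Call a commutative algebra in a symmetric monoidal $(\infty,2)$-category \emph{rigid} if its unit and multiplication have right adjoints and the Frobenius relation holds.

\begin{thm0}[\ref{EX_GRAPH}]
The free symmetric monoidal $(\infty,2)$-category on a rigid commutative algebra has finite sets as objects, cospans through homotopy types of finite graphs as morphisms, and all maps of cospans as 2-cells.
\end{thm0}

\paragraph{A transverse Yoneda lemma}

As in \cite{Mac}, everything is deduced from a Yoneda lemma (Theorem \ref{YON}). It says that bivariant transformations from $\Cor_\Sm(x,-)$ to a transversally bivariant sheaf $F$ of categories are the same as objects of $F(x)$.

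\begin{proof}[Sketch of proof]
Let $\widehat F$ be the sheafified left Kan extension of $F$ to derived schemes. The Weil restriction of a smooth affine scheme along $0\to\A^1$ is a colimit of schemes smooth over $\A^1$. It follows that $F\mapsto\widehat F$ commutes with passage to the zero locus of a function. Since Kan extension is a 2-functor, it carries the adjunctions for smooth hypersurfaces to adjunctions for all derived hypersurfaces.

We do not obtain pushforward along all projective maps in this way. We do obtain it when the target is smooth, and this is enough to let a span act by $p_*a^*$. Uniqueness follows by running the construction for $\Cor_\Sm(x,-)$ itself.
\end{proof}

\paragraph{Earlier work}

The universal properties in \cite{GR,Mac,Ste}, and their extensions to bispans \cite{EH} and to two classes of adjoints \cite{CLL}, assume that marked maps have all pullbacks. At the other extreme, adjoints are added freely with no base change in \cite{DPP,RR,Abe}, and the answers are formal zigzags. The problem solved here lies between the two.

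Carchedi and Steffens \cite{CS} characterise derived manifolds as the universal way of adding finite limits to manifolds while keeping the transverse ones. In our problem no limits are added, and the derived objects appear as 1-morphisms. Lowrey and Sch\"urg \cite{LS} give a universal property for the bordism groups of quasi-smooth schemes, among homology theories which already have quasi-smooth pullbacks.

The link between Frobenius relations and spans is classical in bicategory theory \cite{LWW}, and Neuhauser \cite{Neu} relates rigid algebras to cospans in $(\infty,2)$-categories. The $(\infty,1)$-category of graph cobordisms, and its relation to commutative Frobenius algebras, has been studied by Barkan and Steinebrunner and by Bianchi \cite{Bia}. In view of these works the statement on graphs may be expected by specialists.

Three ideas in the proof are borrowed. The reduction to a Yoneda lemma follows \cite{Mac,CLL}. Left Kan extension from smooth algebras is a technique of Bhatt, Lurie and Mathew \cite[App.~A]{EHKSY}. Weil restriction along $0\to\A^1$ is the device used in \cite{HKR} to construct the deformation to the normal bundle.

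\paragraph{Disclaimer}

I do not know whether descent can be dropped in the projective case. Transfers which are not adjoints, such as Gysin maps on cochains, are not treated, and neither are lax monoidal functors.

\section{Higher category theory}

This section fixes notation and states the standard results that we use. From now on, $n$-category means $(\infty,n)$-category. We write $\Cat$ for the 2-category of 1-categories, enlarging the universe when necessary, $\Fun$ for 2-categories of 2-functors, and $\Nat$ for their mapping categories.

\subsection{Adjoints and base change}

\begin{para}[Beck--Chevalley squares]\label{BC}
A commuting square in a 2-category is \emph{Beck--Chevalley} if its vertical arrows have right adjoints and its mate is invertible. Mates are compatible with pasting in both directions. A 2-functor preserves adjunctions and mates. The naturality square of a 2-natural transformation at a left adjoint is Beck--Chevalley.

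We need three further facts.
\begin{enumerate}[label=(\alph*)]
\item Let $J$ be a 1-category. A morphism of $\Fun(J,K)$ has a right adjoint if and only if its naturality squares, drawn with the components vertical, are Beck--Chevalley. The adjoint is then computed componentwise \cite{Hau}, \cite[Prop.~2.1.5]{EH}.
\item Let $[1]\to\Adj$ be the left adjoint in the walking adjunction. Restriction
\[\Fun(\Adj\times[1],K)\to\Fun([1]\times[1],K)\]
is the inclusion of a locally full 2-subcategory. Its objects are the Beck--Chevalley squares, and its morphisms are the transformations that commute with the two right adjoints \cite{RV}, \cite[\S2.2]{CLL}.
\item For a 2-functor $\phi:U\to V$ of small 2-categories, $\phi^*:\Fun(V,\Cat)\to\Fun(U,\Cat)$ has a 2-categorical right adjoint, given by
\[(\phi_*F)(v)=\Nat\big(V(v,\phi-),F\big).\]
The counit is evaluation at the identity. This is enriched Kan extension; for it and the enriched Yoneda lemma, see \cite{Hin1,Hin2}.
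\end{enumerate}
\end{para}

\begin{para}[Fibrations]\label{FIB}
For $G:E^\op\to\Cat$, let $\int G\to E^\op$ be its co-Cartesian fibration. An arrow $(Y,m)\to(Z,n)$ over $p:Z\to Y$ is a map $p^*m\to n$. Because all arrows have co-Cartesian lifts, it is Cartesian if and only if
\[\Map_{G(Y)}(m',m)\to\Map_{G(Z)}(p^*m',n)\]
is invertible for all $m'$. In that case we say that \emph{$p_*n$ exists} and equals $m$. The condition involves only the functor $p^*:G(Y)\to G(Z)$.

When the adjoints $p_*$ exist, a natural transformation commutes with them if and only if it preserves Cartesian arrows over $p$ \cite[\S3.4]{Mac}.
\end{para}

\subsection{Sheaves of categories}

\begin{para}[Sites]
A \emph{site} is a small 1-category $C$ with a class of \emph{non-empty} families $\{U_i\to X\}$, the covering families. This class must contain the identities, and pullbacks of covering families must exist and be covering. The topology is \emph{trivial} if the only covering families are single isomorphisms.

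Since the empty family never covers, the value of a sheaf on the empty scheme is unconstrained. Sheaves in the usual sense are therefore a special case.

Write $\PSh(C)=\Fun(C^\op,\Cat)$, and let $\Shv(C)$ be the full 2-subcategory of sheaves. Both are presentable and tensored over $\Cat$. Both are generated under colimits and tensors by the (sheafified) representables. Sheafification $L$ preserves colimits and tensors. We regard sheaves of spaces as objects of $\Shv(C)$; this inclusion preserves colimits. A left adjoint that preserves tensors is the left adjoint of a 2-categorical adjunction.

A functor $F:C^\op\to K$ to any 2-category is a \emph{sheaf} if $K(c,F-)$ is a sheaf for every object $c$ of $K$.
\end{para}

\begin{para}[Full subpresheaves]\label{FULL}
Let $F$ be a pointwise full subpresheaf of a sheaf $G$. Then $LF$ is the pointwise full subsheaf of objects that lie locally in $F$. Indeed, sheafification can be computed on each level of the complete Segal nerve, and on each level the inclusion of $F$ into this subsheaf is a locally surjective monomorphism.
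\end{para}

\begin{defn}
A functor $u:C\to C'$ of sites is \emph{admissible} if it preserves covering families and pullbacks of their members, and every covering family of an object $uZ$ is refined by the image of a covering family of $Z$. We write
\[u_!:\PSh(C)\to\Shv(C')\]
for left Kan extension followed by sheafification.
\end{defn}

\begin{lemma}\label{ADM}
Let $u$ be admissible. Then $u^*$ commutes with sheafification, so it preserves colimits and tensors of sheaves. The functor $u_!$ inverts local equivalences. If $u$ is fully faithful, the unit $F\to u^*u_!F$ is a sheafification.
\end{lemma}
\begin{proof}
The first condition on $u$ implies that $u^*$ preserves sheaves, and hence that $u_!$ inverts local equivalences. By the second, $u^*$ takes the sieve generated by a covering family to a locally surjective monomorphism. On presheaves $u^*$ preserves colimits and tensors, so it preserves all local equivalences. Thus $u^*L\cong Lu^*$. The last claim follows because Kan extension along a fully faithful functor restricts to the identity.
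\end{proof}

\section{Bivariance}

We isolate the properties of smooth and derived schemes that the argument uses. We then extend a transversally bivariant functor far enough to prove the Yoneda lemma. The reader may keep in mind the case where $E$ consists of derived schemes, $D=\Sm$, $S$ is the class of projective quasi-smooth maps, and the only basic map is $0\to\A^1$.

\subsection{Geometries}

\begin{para}[Data]\label{DATA}
Suppose given:
\begin{itemize}
\item a site $E$ with finite limits, in which representable presheaves are sheaves;
\item a replete full subcategory $\iota:D\subseteq E$, closed under finite products, which contains the members of every covering family of its objects;
\item a class $S$ of morphisms of $E$, containing the isomorphisms and stable under composition and pullback;
\item a set of \emph{basic maps} $b:B_0\to B$, which belong to $S$ and have source and target in $D$.
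\end{itemize}
For a basic map $b$ and an object $Z$ over $B$, put $Z_0=Z\times_BB_0$. Let $\cJ_b\subseteq E_{/B}$ be the full subcategory of those $W$ for which both $W$ and $W_0$ lie in $D$. The \emph{Weil restriction} of an object $V$ is the sheaf of spaces
\[\Res_bV:Z\mapsto\Map(Z_0,V)\]
on $E_{/B}$.

A morphism of $E$ is a \emph{cut} if, over each member of some covering family of its target, it is a finite composite of pullbacks of basic maps. Cuts are stable under pullback. A morphism of $D$ is a \emph{submersion} if its pullback in $E$ along any morphism of $D$ lies in $D$.
\end{para}

\begin{defn}[Geometry]
The data \ref{DATA} form a \emph{geometry} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item For every basic map $b$ and every $Z\to B$, each covering family of $Z_0$ is refined by the pullback of a covering family of $Z$.
\item For every basic map $b$, the sheaves of spaces on $D$ are generated under colimits by objects $V$ of $D$ such that $\Res_bV$ is a colimit, in sheaves on $E_{/B}$, of objects of $\cJ_b$.
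\item Every map $Z\to Y$ in $S$ with $Y$ in $D$ factors as a cut $Z\to P$ followed by a submersion $P\to Y$, both belonging to $S$.
\end{enumerate}
We fix a geometry until the end of \S\ref{SEC_UNIV}.
\end{defn}

\begin{defn}[Transverse bivariance]
A square is \emph{transverse} if it is Cartesian in $E$, its vertices lie in $D$, and its vertical arrows lie in $S$. A functor $F:D^\op\to K$ is \emph{transversally bivariant} if it takes transverse squares to Beck--Chevalley squares. In particular, $f^*$ then has a right adjoint $f_*$ for every morphism $f$ of $D$ that lies in $S$. A natural transformation is \emph{bivariant} if it commutes with these adjoints.

These functors and transformations form a locally full 2-subcategory $\Biv(D,K)$ of $\Fun(D^\op,K)$. We write $\Biv^\tau(D,K)$ for its full 2-subcategory of sheaves, and $\Biv_D(F,G)$ for the mapping categories of $\Biv(D,\Cat)$.
\end{defn}

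\begin{para}[Correspondences]\label{CORR}
For $x,Y$ in $E$, let $Q^E_x(Y)$ be the \emph{opposite} of the full subcategory of $E_{/x\times Y}$ on the spans
\[x\xleftarrow{\ a\ }Z\xrightarrow{\ p\ }Y,\qquad p\in S.\]
Pullback makes $Q_x^E$ a presheaf on $E$. For $f$ in $S$, the functor $f^*$ has a right adjoint given by composition with $f$.

There is a 2-category $\Cor(E,S)$ with an essentially surjective functor $h:E^\op\to\Cor(E,S)$. This functor takes all pullback squares of maps in $S$ to Beck--Chevalley squares, and
\[\Cor(E,S)(hx,h-)\cong Q^E_x,\]
with the identity corresponding to the identity span. This is the construction of \cite[\S\S3.7, 3.8]{Mac}, with both 1-cells and 2-cells reversed.

Let $\Cor_D$ be the full 2-subcategory of $\Cor(E,S)$ on the objects of $D$. The apex of a span in $\Cor_D$ need not lie in $D$. The functor $h:D^\op\to\Cor_D$ is transversally bivariant, and so is $Q_x:=Q_x^E|_D$. Note that $Q_x$ need not be a sheaf.
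\end{para}

\subsection{Extension along cuts}

For a presheaf $F$ on $D$, write $\widehat F=\iota_!F$. The inclusion $\iota$ is admissible, so $\widehat F|_D\cong LF$ by Lemma \ref{ADM}. In this section we show that $\widehat F$ inherits pushforward along cuts, with arbitrary base change.

\begin{para}[Notation]
Fix a basic map $b$, and write $j:\cJ_b\to E_{/B}$ for the inclusion. The members of a covering family of an object of $\cJ_b$ lie in $\cJ_b$. Thus $\cJ_b$ is a site and $j$ is admissible.

A presheaf $G$ on $E$ gives two presheaves on $E_{/B}$ and a restriction map between them:
\[r_G:G_B\to b_*G,\qquad G_B(Z)=G(Z),\quad b_*G(Z)=G(Z_0).\]
For a presheaf $F$ on $D$, the same formulas define $r_F:F_B\to b_*F$ on $\cJ_b$. The unit $F\to\widehat F|_D$ induces a commuting square
\begin{equation}\label{COMPARE}
\vcenter{\xymatrix{j_!F_B\ar[r]\ar[d]_{j_!r_F} & \widehat F_B\ar[d]^{r_{\widehat F}}\\ j_!b_*F\ar[r] & b_*\widehat F}}
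\end{equation}
of sheaves on $E_{/B}$.
\end{para}

\begin{lemma}[Extension commutes with zero loci]\label{WEIL}
The horizontal maps of \eqref{COMPARE} are equivalences.
\end{lemma}
\begin{proof}
The forgetful functors $E_{/B}\to E$ and $\cJ_b\to D$ are admissible. By (G1), so are the functors $Z\mapsto Z_0$ between the same sites. By Lemma \ref{ADM}, all four corners of \eqref{COMPARE} preserve colimits and tensors as functors of $F$, and they invert local equivalences. So we may assume that $F$ is represented by one of the generators $V$ of (G2).

Then $\widehat F$ is also represented by $V$. The two horizontal maps are the counits $j_!j^*R\to R$ for $R=V\times B$ and $R=\Res_bV$. This counit is invertible when $R$ is an object of $\cJ_b$. By Lemma \ref{ADM}, the sheaves on which it is invertible are closed under colimits. Now $V\times B$ lies in $\cJ_b$ because $D$ is closed under products, and $\Res_bV$ is a colimit of objects of $\cJ_b$ by the choice of $V$.
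\end{proof}

\begin{defn}
A sheaf on $E$ is \emph{cut-bivariant} if it takes every pullback square of a cut to a Beck--Chevalley square.
\end{defn}

\begin{prop}\label{CUT}
Let $F:D^\op\to\Cat$ be transversally bivariant, but not necessarily a sheaf.
\begin{enumerate}[label=(\roman*)]
\item The sheaf $\widehat F$ is cut-bivariant.
\item Let $G$ be a cut-bivariant sheaf on $E$. Suppose that $\psi:F\to G|_D$ commutes with pushforward along $W_0\to W$, for every basic map $b$ and every $W$ in $\cJ_b$. Then its adjunct $\widehat F\to G$ commutes with pushforward along every cut.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Pullbacks of a basic map.} A morphism $W'\to W$ of $\cJ_b$ gives a transverse square with vertical arrows $W'_0\to W'$ and $W_0\to W$. By \ref{BC}(a), $r_F$ has a right adjoint in $\PSh(\cJ_b)$. Since $j_!$ is a 2-functor, $j_!r_F$ has a right adjoint, and by Lemma \ref{WEIL} so does $r_{\widehat F}$. Applying \ref{BC}(a) again gives (i) for all pullbacks of $b$.

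For (ii), consider the square $\sigma$ with vertical arrows $j_!r_F$ and $r_G$ which is induced by $\psi$. Pasting $j^*\sigma$ with the naturality square of the unit of $j_!\dashv j^*$ at $r_F$ gives the square $\sigma'$ with vertical arrows $r_F$ and $j^*r_G$. The naturality square is Beck--Chevalley. Hence the equivalence
\[\Nat(j_!b_*F,G_B)\cong\Nat(b_*F,j^*G_B)\]
carries the mate of $\sigma$ to the mate of $\sigma'$. The latter is invertible by hypothesis. This proves (ii) for all pullbacks of $b$.

\emph{General cuts.} For a map $i:Z\to Y$ and a sheaf $H$ on $E$, consider the restriction map
\[r_i:H(-)\to H(-\times_YZ)\]
of sheaves on $E_{/Y}$. Statement (i) for all pullbacks of $i$ says that $r_i$ has a right adjoint when $H=\widehat F$. Statement (ii) says that the square formed by the maps $r_i$ for $\widehat F$ and $G$ is Beck--Chevalley.

Both properties are stable under composition of maps $i$, by pasting of mates. They are also local on $Y$. Indeed, let $R\subseteq E_{/Y}$ be a covering sieve. Every sheaf on $E_{/Y}$ is right Kan extended from $R$, so restriction $\Shv(E_{/Y})\to\PSh(R)$ is a fully faithful 2-functor. It therefore detects both the existence of adjoints and the invertibility of mates.
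\end{proof}

\begin{cor}[Pushforward to a smooth target]\label{PUSH}
Let $F$ be a transversally bivariant sheaf of categories, and let $p:Z\to Y$ be a map in $S$ with $Y$ in $D$. Then $p^*:F(Y)\to\widehat F(Z)$ has a right adjoint. It satisfies base change along every morphism $Y'\to Y$ of $D$.
\end{cor}
\begin{proof}
Factor $p$ as in (G3). Proposition \ref{CUT} handles the cut. The submersion and its pullback to $Y'$ form a transverse square, and $\widehat F|_D\cong F$.
\end{proof}

\subsection{Transverse Yoneda lemma}

Fix an object $x$ of $D$. Corollary \ref{PUSH} lets us write down the object $p_*a^*e$ for a span $(a,p)$ and an object $e$ of $F(x)$. We make this formula functorial by relative Kan extension, as in the treatment of free fibrations in \cite[\S2.6]{Mac}. We then show that no other formula is possible.

\begin{para}[The total category of spans]
Write $(Y,Z)$ for the object of $\int Q^E_x$ given by a span $x\leftarrow Z\to Y$. A morphism $(Y,Z)\to(Y',Z')$ consists of maps $Y'\to Y$ and $Z'\to Z$ compatible with the two legs. It is co-Cartesian when $Z'\cong Z\times_YY'$. The Cartesian arrows over maps in $S$ are those with $Z'\cong Z$.

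We use three full subcategories:
\begin{itemize}
\item $\cR_0$, spanned by the objects $(Z,Z)$. It is equivalent to $(E_{/x})^\op$, and $(x,x)$ is an initial object of it.
\item $\cR_D=\int Q_x$, spanned by the objects $(Y,Z)$ with $Y$ in $D$.
\item $\cR$, spanned by the objects of both.
\end{itemize}
Let $G$ be a presheaf on $E$. Call a functor $\cR\to\int G$ over $E^\op$ \emph{standard} if it takes all arrows of $\cR_0$ to co-Cartesian arrows, and all the arrows $(Y,Z)\to(Z,Z)$ given by $\id_Z$ to Cartesian arrows. Let $\Std(G)$ be the space of standard functors.
\end{para}

\begin{lemma}\label{STD}
Evaluation at $(x,x)$ identifies $\Std(G)$ with the space of those objects $e$ of $G(x)$ such that $p_*a^*e$ exists for every span $(a,p)$ in $\cR_D$.
\end{lemma}
\begin{proof}
The first condition on a standard functor says that its restriction to $\cR_0$ is the relative left Kan extension of its value $e$ at $(x,x)$. This extension always exists, and it takes $(Z,Z)$ to $a^*e$.

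The arrow $(Y,Z)\to(Z,Z)$ is initial among arrows from $(Y,Z)$ to $\cR_0$. So the second condition says that the functor is a relative right Kan extension from $\cR_0$. This exists exactly when the objects $p_*a^*e$ do. Apply \cite[Prop.~4.3.2.15]{HTT} twice.
\end{proof}

\begin{lemma}[The universal standard functor]\label{XI}
Let $N=\widehat{Q_x}$, with unit $\eta:Q_x\to N|_D$. There is a standard functor $\xi:\cR\to\int N$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\xi|_{\cR_D}\cong\int\eta$;
\item for every bivariant transformation $\psi$ from $Q_x$ to a transversally bivariant sheaf $F$, the composite $\widehat\psi\circ\xi:\cR\to\int\widehat F$ is standard.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{An ambient sheaf.} Let $G(Y)$ be the opposite of the category of sheaves of spaces on $E$ over $x\times Y$. By descent in an $\infty$-topos \cite[\S6.1.3]{HTT}, $G$ is a sheaf on $E$. It has pushforward along all maps, given by composition, and these satisfy base change. It contains $Q^E_x$ as a full subpresheaf closed under pushforward along $S$.

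The inclusion $Q_x\to G|_D$ has an adjunct $\epsilon:N\to G$. By Proposition \ref{CUT}, $N$ is cut-bivariant, and both $\epsilon$ and $\widehat\psi$ commute with pushforward along cuts. Since $N|_D\cong LQ_x$, the functor $\epsilon:N(Y)\to G(Y)$ is fully faithful for $Y$ in $D$, by \ref{FULL}.

\emph{Cartesian lifts.} Let $e=\eta(\id_x)$. Take a span $(a,p)=(Y,Z)$ in $\cR_D$, and put $n=a^*e$. Then $\epsilon(n)=(Z,Z)$. Factor $p$ as in (G3):
\[Z\xrightarrow{\ i\ }P\xrightarrow{\ \pi\ }Y.\]
The object $i_*n$ exists, and $\epsilon(i_*n)\cong(P,Z)$. This span lies in $Q_x(P)$, because $i$ belongs to $S$. By full faithfulness of $\epsilon$ over $P$, we get $i_*n\cong\eta(P,Z)$.

The arrow $(Y,Z)\to(P,Z)$ is Cartesian in $\int G$. By full faithfulness of $\epsilon$ over $Y$ and $P$, and the criterion \ref{FIB}, its image under $\eta$ is Cartesian in $\int N$. Thus
\begin{equation}\label{LIFT}
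\eta(Y,Z)\longrightarrow\eta(P,Z)\cong i_*n\longrightarrow n
\end{equation}
is a Cartesian lift of $p$. By Lemma \ref{STD}, there is a standard functor $\xi$ with $\xi(x,x)=e$.

\emph{Proof of (i).} Both arrows of \eqref{LIFT} remain Cartesian under $\epsilon$, so $\epsilon\xi$ is standard. The inclusion $\cR\to\int G$ is also standard, with the same value at $(x,x)$. By Lemma \ref{STD} the two are equivalent. Since $\epsilon$ is fully faithful over $D$, (i) follows.

\emph{Proof of (ii).} The functor $\widehat\psi$ preserves co-Cartesian arrows. It takes the second arrow of \eqref{LIFT} to a Cartesian arrow because $i$ is a cut. It does the same to the first, because $\widehat\psi\circ\eta\cong\psi$ and $\psi$ commutes with $\pi_*$.
\end{proof}

\begin{thm}[Transverse Yoneda lemma]\label{YON}
Let $F:D^\op\to\Cat$ be a transversally bivariant sheaf. Evaluation at the identity span
\[\ev:\Biv_D(Q_x,F)\to F(x)\]
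is an equivalence of categories. The transformation corresponding to an object $e$ takes a span $(a,p)$ to $p_*a^*e$, computed in $\widehat F$.
\end{thm}
\begin{proof}
For each $n$, the presheaf $Y\mapsto\Fun([n],F(Y))$ is again a transversally bivariant sheaf. A transformation into it is bivariant if and only if its $n+1$ components are. So it is enough to prove that $\ev$ is an equivalence on spaces of objects, which we denote by $(-)^\simeq$.

\emph{Standard functors give bivariant transformations.} Let $s:\cR\to\int\widehat F$ be standard. Its restriction to $\cR_D$ is a functor $\int Q_x\to\int F$ over $D^\op$.

Let $g:Y'\to Y$ be a morphism of $D$, and put $Z'=Z\times_YY'$, with projections $g'$ to $Z$ and $p'$ to $Y'$. Apply $s$ to the square
\[\xymatrix{(Y,Z)\ar[r]\ar[d] & (Y',Z')\ar[d]\\ (Z,Z)\ar[r] & (Z',Z').}\]
The vertical arrows become Cartesian and the bottom arrow becomes co-Cartesian. So the top arrow becomes the base change map $g^*p_*n\to p'_*g'^*n$, where $n=s(Z,Z)$. This is invertible by Corollary \ref{PUSH}. Hence $s|_{\cR_D}$ preserves co-Cartesian arrows.

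Let $Y\to Y_1$ be a morphism of $D$ that lies in $S$. In the sequence
\[(Y_1,Z)\to(Y,Z)\to(Z,Z),\]
the second arrow and the composite become Cartesian under $s$, and hence so does the first. Thus $s|_{\cR_D}$ is a bivariant transformation, and restriction defines a map
\[\rho:\Std(\widehat F)\to\Biv_D(Q_x,F)^\simeq.\]

\emph{Conclusion.} By Lemma \ref{STD} and Corollary \ref{PUSH}, the composite $\ev\circ\rho:\Std(\widehat F)\to F(x)^\simeq$ is an equivalence. In particular, $\rho$ has a left inverse.

By Lemma \ref{XI}(ii), $\psi\mapsto\widehat\psi\circ\xi$ defines a map of spaces in the direction opposite to $\rho$. By Lemma \ref{XI}(i), following it by $\rho$ gives $\psi\mapsto\widehat\psi\circ\eta$. This is the identity, by naturality of the unit of $\iota_!\dashv\iota^*$. So $\rho$ also has a right inverse. Therefore $\rho$ is an equivalence, and so is $\ev$.
\end{proof}

\section{Universal property}\label{SEC_UNIV}

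We now pass from sheaves of categories to arbitrary targets, and then to symmetric monoidal ones.

\subsection{The extension theorem}

Let $\Fun^\tau(\Cor_D,K)$ be the full 2-subcategory of $\Fun(\Cor_D,K)$ on the 2-functors whose restriction to $D^\op$ is a sheaf.

\begin{thm}[Universal property of derived correspondences]\label{UNIV}
For every geometry and every 2-category $K$, restriction along $h$ is an equivalence of 2-categories
\[\Fun^\tau(\Cor_D,K)\cong\Biv^\tau(D,K).\]
\end{thm}
\begin{proof}
Let $U$ be the 2-category obtained from $D^\op$ by a pushout, attaching one copy of $[1]\times[1]\to\Adj\times[1]$ for each transverse square. By \ref{BC}(b), $\Fun(U,K)\cong\Biv(D,K)$ for all $K$. The functor $D^\op\to U$ is essentially surjective, being a pushout of such functors. The functor $h$ extends to an essentially surjective 2-functor $\phi:U\to\Cor_D$.

First take $K=\Cat$, and consider the adjunction $\phi^*\dashv\phi_*$ of \ref{BC}(c). The value at $x$ of the counit $\phi^*\phi_*F\to F$ is the evaluation map
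\[\Biv_D(Q_x,F)\to F(x).\]
By Theorem \ref{YON}, the counit is invertible whenever $F$ is a sheaf. In particular, $\phi_*F$ then lies in $\Fun^\tau(\Cor_D,\Cat)$.

Now let $H$ be a 2-functor such that $\phi^*H$ is a sheaf. By a triangle identity, $\phi^*$ inverts the unit $H\to\phi_*\phi^*H$. Since $\phi$ is essentially surjective, $\phi^*$ is conservative, so the unit is invertible. The adjunction therefore restricts to the required equivalence.

For general $K$, apply $\Fun(K^\op,-)$ to this equivalence. We obtain an equivalence between the 2-functors from $\Cor_D$, and from $U$, to $\Fun(K^\op,\Cat)$ which give sheaves when evaluated at each object of $K$. The Yoneda embedding of $K$ is fully faithful. Since $\phi$ is essentially surjective, a 2-functor on $\Cor_D$ takes values in $K$ if and only if its restriction to $U$ does.
\end{proof}

\begin{cor}[Presentation]\label{FREE}
Suppose that the topology is trivial. Then $h:D^\op\to\Cor_D$ is the universal transversally bivariant functor. Moreover, $\Cor_D(x,y)$ is the category of natural transformations $\ev_x\to\ev_y$ between the evaluation 2-functors $\Biv(D,\Cat)\to\Cat$.
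\end{cor}
\begin{proof}
Every presheaf is a sheaf, which gives the first claim. The object $Q_x$ corepresents $\ev_x$, so $\Nat(\ev_x,\ev_y)\cong Q_x(y)$.
\end{proof}

\begin{cor}[Extension to derived objects]
A sheaf $F:D^\op\to\Cat$ is transversally bivariant if and only if it is the restriction of a functor $E^\op\to\Cat$ which has right adjoints along all of $S$, satisfying arbitrary base change.
\end{cor}
\begin{proof}
Such a restriction is transversally bivariant. Conversely, extend $F$ to $\Cor_D$ by Theorem \ref{UNIV}. Then extend it along the fully faithful inclusion $\Cor_D\subseteq\Cor(E,S)$ by \ref{BC}(c), and restrict the result to $E^\op$.
\end{proof}

\begin{remark}
If $D=E$, the topology is trivial and there are no basic maps, then the axioms hold with $P=Z$ in (G3). Corollary \ref{FREE} is then the universal property of \cite{Mac,Ste} for a category with finite limits.
\end{remark}

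\subsection{Monoidal structure}

The Cartesian product of $E$ induces a symmetric monoidal structure on $\Cor(E,S)$ for which $h$ is symmetric monoidal. See \cite[\S4.4]{Mac}, and \cite{Ste} for a construction that does not depend on the hypothesis made there. This structure restricts to $\Cor_D$.

\begin{lemma}[Powers of a geometry]\label{POWER}
For each $m$, the triple $(E^m,D^m,S^m)$ underlies a geometry, and $\Cor_{D^m}\cong(\Cor_D)^m$.
\end{lemma}
\begin{proof}
The covering families are the products of covering families. A basic map is a tuple with a basic map $b$ in one coordinate and the identity of the final object in the others. Axioms (G1) and (G3) hold coordinatewise.

The Weil restriction of $(V_1,\dots,V_m)$ is the external product of one sheaf $\Res_bV_i$ with the representable sheaves $V_l$, $l\neq i$. External products preserve colimits of sheaves in each variable, which gives (G2). The last claim is clear on objects and on mapping categories.
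\end{proof}

\begin{thm}[Monoidal universal property]\label{MON}
Let $K$ be a symmetric monoidal 2-category. Let $F:D^\op\to K$ be a symmetric monoidal functor whose underlying functor is a transversally bivariant sheaf. Then the space of symmetric monoidal 2-functors $\Cor_D\to K$ extending $F$ is contractible.
\end{thm}
\begin{proof}
Regard symmetric monoidal 2-categories as functors from finite pointed sets to 2-categories. The space of symmetric monoidal functors $C\to K$ is then the limit of the spaces $\Map(C^m,K^n)$ over the twisted arrows $\alpha:\langle m\rangle\to\langle n\rangle$. So the space in question is the limit of the spaces of extensions of the components
\[F_\alpha:(D^m)^\op\to K^n\]
to $(\Cor_D)^m$.

Each coordinate of $F_\alpha$ is the composite of $F$ with a functor $(X_i)\mapsto\prod_{i\in I}X_i$. This functor preserves transverse squares. It takes a covering family to a family that generates a covering sieve, compatibly with \v Cech nerves. Hence $F_\alpha$ is a transversally bivariant sheaf on $D^m$. By Lemma \ref{POWER} and Theorem \ref{UNIV}, every space in the limit is contractible.
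\end{proof}

\section{Examples}

It remains to verify the axioms. The geometric content lies in (G2), which comes down to a single Jacobian computation. At the end, we use the extension theorem to characterise the theories that cannot see derived structure.

\subsection{Schemes}

\begin{para}[Setting]\label{SETTING}
Let $E$ be the category of quasi-compact, quasi-separated derived schemes locally of finite presentation over $k$. The covering families are the non-empty finite covers by quasi-compact opens. Let $D$ consist either of the smooth separated schemes in $E$, or of the smooth quasi-projective ones.

Fix a class $\cT$ of objects of $D$, closed under finite products. Let $S$ consist of the quasi-smooth morphisms $Z\to Y$ that factor through a closed immersion $Z\to T\times Y$ with $T$ in $\cT$. This class is stable under composition and pullback. The only basic map is $b:0\to B=\A^1$, and we write $s$ for the coordinate on $B$.

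Every morphism of smooth schemes is quasi-smooth. The cotangent complex shows that a derived fibre product of smooth schemes is smooth exactly when the two maps are transverse in the usual sense. So `transverse square' has its usual meaning.

If $D=\Sm$ and $\cT$ consists of the products of projective spaces, we are in the setting of the introduction. Suppose instead that $k$ is a field of characteristic zero, $D$ consists of all smooth separated schemes, and $\cT$ of the proper ones. Then $S$ contains all proper morphisms $X\to Y$ of $D$: take $T$ to be a smooth compactification of $X$.
\end{para}

\begin{lemma}\label{JAC}
Let $f:\A^n\to\A^m$ be smooth along its zero locus $V$. Then $\Res_bV$ is the colimit of a simplicial object of affine schemes that are smooth over $B$.
\end{lemma}
\begin{proof}
We work with sheaves of spaces on $E_{/B}$. Restriction of functions is a map of group objects
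\[q:\A^1_B\to\Res_b\A^1.\]
The module $\mathcal O_{Z_0}$ is the cofibre of multiplication by $s$ on $\mathcal O_Z$. So $q$ is surjective on $\pi_0$ over affine schemes, and its fibre is $s:\A^1_B\to\A^1_B$.

Weil restriction preserves limits, so $\Res_bV$ is the fibre of $\Res_b\A^n\to\Res_b\A^m$. It follows that
\[M:=\Res_bV\times_{\Res_b\A^n}\A^n_B\]
is the derived zero locus
\[\{(s,x,u)\in B\times\A^n\times\A^m\ :\ f(x)-su=0\}.\]
The Jacobian of these equations with respect to $(x,u)$ is $(df,\,-s\cdot\id)$. At a point of $M$ where $s\neq0$, the second block has rank $m$. At a point where $s=0$, we have $f(x)=0$, so the first block has rank $m$. Hence $M$ is smooth over $B$.

The map $M\to\Res_bV$ is a pullback of $q^n$. It is therefore an effective epimorphism, and its \v Cech nerve has terms $M\times\A^{nr}$ for $r\geq0$.
\end{proof}

\begin{prop}\label{EX_SCH}
The data \ref{SETTING} form a geometry.
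\end{prop}
\begin{proof}
(G1) A finite open cover of $Z_0$ is the trace of a finite family of quasi-compact opens of $Z$. Add the open set where $s$ is invertible. Its trace is empty, so it factors through any member of the given family, which is non-empty.

(G2) Sheaves on $D$ are generated by smooth affine schemes. Each of these is a retract of a standard smooth scheme \cite[Tag 07CH]{Stacks}, to which Lemma \ref{JAC} applies.

(G3) Take $P=T\times Y$. The closed immersion $Z\to P$ is quasi-smooth, because $Z$ is quasi-smooth and $P$ is smooth over $Y$. So it lies in $S$. Locally on $P$ it is the derived zero locus of finitely many functions \cite[\S2.3]{KR}, so it is a cut.
\end{proof}

Together with Theorem \ref{UNIV}, this proves the first theorem of the introduction.

\begin{remark}[Stacks]
We may instead take $E$ to be the derived Artin stacks of finite presentation, $D$ the smooth ones, and the covering families to be non-empty finite smooth covers. For $\cT$ we may take, for example, the smooth proper Deligne--Mumford stacks.

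For (G1), pass to an affine atlas of $Z$ and refine the given cover by an \'etale one. \'Etale maps to a closed subscheme lift, locally on their source, to the ambient scheme. Axioms (G2) and (G3) hold as before, since smooth affine schemes still generate.
\end{remark}

\subsection{Affine schemes and manifolds}

In the next two examples the topology is trivial, so (G1) is automatic and Corollary \ref{FREE} applies.

\begin{prop}\label{EX_AFF}
Let $E$ be the category of finitely presented affine derived $k$-schemes, $D$ the smooth ones, and $S$ the class of all quasi-smooth morphisms. With the trivial topology and the basic map $0\to\A^1$, these form a geometry.
\end{prop}
\begin{proof}
The proof of (G2) is unchanged, because the map $q$ of Lemma \ref{JAC} is surjective on affine schemes before sheafification.

For (G3), choose a closed immersion $Z\to\A^n\times Y$. Its conormal module $N$ is finitely generated and projective. Choose $N'$ with $N\oplus N'$ free. Then $N'$ is pulled back along a map from $Z$ to the smooth affine scheme $G_0$ of idempotent matrices of some size.

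Let $G\to G_0$ be the vector bundle whose linear functions are the sum of the universal module and a module $\Omega'$ with $\Omega_{G_0}\oplus\Omega'$ free. Map $Z$ to $G$ through the zero section. Then $\Omega_G|_Z$ is the sum of $N'$ and a free module. The conormal module of $Z$ in $P'=G\times\A^n\times Y$ is an extension of $\Omega_G|_Z$ by $N$, so it is free.

Lift a basis of it to elements $s_1,\dots,s_r$ of the fibre of $\mathcal O(P')\to\mathcal O(Z)$, and let $Z'$ be their derived zero locus. The closed immersion $Z\to Z'$ is finitely presented and has vanishing cotangent complex, so it is also open. Let $P$ be obtained from $P'$ by inverting a function which is $1$ on $Z$ and $0$ on $Z'\setminus Z$. Then $Z\to P$ is a composite of $r$ pullbacks of $b$, and $P\to Y$ is smooth.
\end{proof}

\begin{para}[Derived manifolds]
Let $E$ be the opposite of the category of finitely presented derived $C^\infty$-rings. Let $D$ be the category of second countable Hausdorff manifolds of bounded dimension. We use the following facts from \cite{CS,Stf}:
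\begin{itemize}
\item $E$ has finite limits and contains $D$ as a full subcategory;
\item a square of manifolds is Cartesian in $E$ exactly when it is a transverse pullback;
\item the functions on the derived zero locus of $s:Z\to\R$ form the cofibre of multiplication by $s$ on the functions on $Z$.
\end{itemize}
Let $S$ consist of the maps $Z\to Y$ for which $Z$ is the derived zero locus of a map $T\times Y\to\R^r$, for some manifold $T$. This class is stable under pullback. It is stable under composition because functions on a zero locus lift to the ambient space.
\end{para}

\begin{prop}\label{EX_MFD}
With the trivial topology and the basic map $0\to\R$, these data form a geometry. The class $S$ contains every smooth map of manifolds.
\end{prop}
\begin{proof}
Axiom (G3) holds by the definition of $S$. An open subset $O$ of a manifold $X$ is the non-vanishing locus of a smooth function $\varphi$. It is therefore the regular zero locus of $t\varphi-1$ in $\R\times X$. Every manifold is a retract of an open subset of some $\R^n$, and hence of a regular zero locus in $\R^{n+1}$. The proof of Lemma \ref{JAC} applies word for word to such zero loci, which gives (G2).

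Let $f:X\to Y$ be a smooth map. Choose a vector bundle $T\to X$ such that $T\oplus f^*TY$ is trivial. The zero section and $f$ embed $X$ in $T\times Y$ with trivial normal bundle. So $X$ is a regular zero locus in a tubular neighbourhood $O$. By the first paragraph $O\to Y$ lies in $S$, and hence so does $f$.
\end{proof}

\subsection{Graph cobordisms}

\begin{para}[Setting]
Let $E$ be the opposite of the category of finite homotopy types, with the trivial topology, and let $D=\Fin^\op$. We describe everything in terms of maps of spaces. Let $S$ consist of the maps obtained by attaching finitely many cells of dimensions $0$ and $1$. It contains all maps of finite sets. The basic map is $\{0,1\}\to\mathrm{pt}$, so that $Z_0$ is obtained from $Z$ by attaching an edge.

The transverse squares are the homotopy pushout squares of finite sets. The morphisms of $\mathrm{GrCob}:=\Cor_D$ are the cospans of finite sets through homotopy types of finite graphs. Its 2-cells are all maps of such cospans.

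A commutative algebra $A$ in a symmetric monoidal 2-category is \emph{rigid} if its unit has a right adjoint and the square
\[\xymatrix{A\otimes A\otimes A\ar[r]^-{1\otimes\mu}\ar[d]_{\mu\otimes1} & A\otimes A\ar[d]^\mu\\ A\otimes A\ar[r]^-\mu & A}\]
is Beck--Chevalley.
\end{para}

\begin{thm}\label{EX_GRAPH}
For every symmetric monoidal 2-category $K$, evaluation at the one-point set identifies the space of symmetric monoidal 2-functors $\mathrm{GrCob}\to K$ with the space of rigid commutative algebras in $K$.
\end{thm}
\begin{proof}
\emph{The axioms.} For (G3), attach the $0$-cells first. For (G2), let $V$ be a set with $n$ elements. Then $\Res_bV$ is the functor $Z\mapsto(Z_0)^n$. On the category of all spaces under $\{0,1\}$, this functor preserves sifted colimits. That category is freely generated under sifted colimits by the objects $\{0,1\}\sqcup I$ with $I$ finite. So $\Res_bV$ is a colimit of the functors corepresented by these objects, and they lie in $\cJ_b$.

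\emph{Rigidity.} Commutative algebras in $K$ are the same as symmetric monoidal functors $F:\Fin\to K$. By Theorem \ref{MON}, it remains to show that $F$ is transversally bivariant if and only if its algebra is rigid. The square in the definition of rigidity comes from a homotopy pushout, which gives one implication.

Conversely, suppose that the algebra is rigid. Call a map of finite sets elementary if it merges two distinct points or adds one point. Then $F$ takes elementary maps to left adjoints.

Take a homotopy pushout of finite sets, with initial vertex $Y$. Write both maps out of $Y$ as a sequence of merges followed by a sequence of additions. Each merge amounts to attaching an edge. The graph with all these edges and added points is a forest, since the pushout is discrete. All the intermediate pushouts are subgraphs of it, so they are discrete too. The square is therefore a pasting of homotopy pushouts of finite sets whose arrows are elementary.

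In each of these, there are two cases. If the two maps involve disjoint sets of points, $F$ gives a tensor product of two arrows, which is Beck--Chevalley by the interchange law. Otherwise they are merges that share exactly one point. Then, up to permuting factors, $F$ gives the square in the definition of rigidity tensored with an identity.
\end{proof}

\subsection{When is derived structure invisible?}

We return to the setting \ref{SETTING}. Coherent sheaves see the derived structure of an intersection, and constructible sheaves do not. The next result shows that one test on smooth hypersurfaces decides the matter for every theory.

\begin{prop}
Let $F:D^\op\to K$ be a transversally bivariant sheaf. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every $W$ in $\cJ_b$, the counit $i^*i_*\to\id$ of the inclusion $i:W_0\to W$ is invertible.
\item The extension of $F$ to $\Cor_D$ inverts every 2-cell $u:Z'\to Z$ that is an isomorphism on classical truncations.
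\end{enumerate}
In this case $F$ satisfies base change for every square in $D$, with vertical arrows in $S$, that is Cartesian in classical schemes.
\end{prop}
\begin{proof}
The counit in (i) is the image of the diagonal $W_0\to W_0\times_WW_0$. The base change map of a classically Cartesian square is the image of the map from the classical to the derived fibre product. So (ii) implies both (i) and the final claim.

Assume (i). By the Yoneda embedding we may take $K=\Cat$. By the formula in Theorem \ref{YON}, it is enough to show that $\widehat F$ inverts $u$.

The counit of $r_F$ is invertible, and $j_!$ preserves this property. It passes to composites and is local, as in the proof of Proposition \ref{CUT}. So for every cut $i$, the functor $i^*$ on $\widehat F$ has a fully faithful right adjoint. If $i$ has a section, then $i^*$ is also conservative, and so it is an equivalence. By descent, the same holds if $i$ has sections locally.

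Choose a closed immersion $Z\to P$ as in (G3). The composite $Z'\to P$ is also a quasi-smooth closed immersion. Hence both projections from $Z\times_PZ'$ are cuts. The projection to $Z'$ has the section $(u,\id)$. The projection to $Z$ has sections locally, because local equations for $Z'$ in $P$ vanish in $\pi_0\mathcal O_Z$. Thus $\widehat F$ inverts both projections. It therefore inverts $(u,\id)$, and hence $u$.
\end{proof}

\begin{thebibliography}{EHKSY}

\bibitem[Abe]{Abe} F.~Abell\'an, \emph{Free bifibrations of $(\infty,2)$-categories, 2-simplicial objects and the walking adjunction}, arXiv:2609.17282.

\bibitem[Bia]{Bia} A.~Bianchi, \emph{String topology and graph cobordisms}, preprint, 2025.

\bibitem[CLL]{CLL} B.~Cnossen, T.~Lenz and S.~Linskens, \emph{Universality of span 2-categories and the construction of 6-functor formalisms}, arXiv:2505.19192.

\bibitem[CS]{CS} D.~Carchedi and P.~Steffens, \emph{On the universal property of derived manifolds}, arXiv:1905.06195.

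\bibitem[DPP]{DPP} R.~Dawson, R.~Par\'e and D.~Pronk, \emph{Adjoining adjoints}, Adv. Math. 178 (2003).

\bibitem[EH]{EH} E.~Elmanto and R.~Haugseng, \emph{On distributivity in higher algebra I: the universal property of bispans}, Compos. Math. 159 (2023).

\bibitem[EHKSY]{EHKSY} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol.~I}, Amer. Math. Soc., 2017.

\bibitem[Hau]{Hau} R.~Haugseng, \emph{On lax transformations, adjunctions, and monads in $(\infty,2)$-categories}, High. Struct. 5 (2021).

\bibitem[Hin1]{Hin1} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020).

\bibitem[Hin2]{Hin2} V.~Hinich, \emph{Colimits in enriched $\infty$-categories and Day convolution}, Theory Appl. Categ. 39 (2023).

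\bibitem[HKR]{HKR} J.~Hekking, A.~A.~Khan and D.~Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, arXiv:2511.19412.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton Univ. Press, 2009.

\bibitem[KR]{KR} A.~A.~Khan and D.~Rydh, \emph{Virtual Cartier divisors and blow-ups}, arXiv:1802.05702.

\bibitem[LS]{LS} P.~Lowrey and T.~Sch\"urg, \emph{Derived algebraic cobordism}, arXiv:1211.7023.

\bibitem[LWW]{LWW} S.~Lack, R.~F.~C.~Walters and R.~J.~Wood, \emph{Bicategories of spans as cartesian bicategories}, Theory Appl. Categ. 24 (2010).

\bibitem[Mac]{Mac} A.~W.~Macpherson, \emph{A bivariant Yoneda lemma and $(\infty,2)$-categories of correspondences}, Algebr. Geom. Topol. 22 (2022).

\bibitem[Neu]{Neu} L.~Neuhauser, \emph{Rigid algebras and cospans}, preprint, 2025.

\bibitem[RR]{RR} L.~Riva and M.~Rovelli, \emph{Zigzags and free adjunctions}, preprint, 2025.

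\bibitem[RV]{RV} E.~Riehl and D.~Verity, \emph{Homotopy coherent adjunctions and the formal theory of monads}, Adv. Math. 286 (2016).

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Ste]{Ste} G.~Stefanich, \emph{Higher sheaf theory I: Correspondences}, arXiv:2011.03027.

\bibitem[Stf]{Stf} P.~Steffens, \emph{Derived $C^\infty$-geometry I: Foundations}, arXiv:2304.08671.

\end{thebibliography}
\end{document}
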